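\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{schol}[thm]{Scholium}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\newtheorem{examples}[thm]{Examples}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\MFC}{\operatorname{MFC}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\tT}{\mathcal T}
\newcommand{\gq}{\mathfrak q}
\newcommand{\gp}{\mathfrak p}
\newcommand{\mm}{\mathfrak m}
\newcommand{\go}{\mathfrak o}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\vrp}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\sm}{\setminus}
\numberwithin{equation}{section}

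\begin{document}

\title{Covers of valuations on rings and semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 13A18, 16Y60; Secondary: 06B15, 06B20, 20M14, 20M30}
\keywords{Supervaluations, supertropical semirings, valuation theory, congruence lattices, lattice identities}

\begin{abstract}
Izhakian, Knebusch and Rowen proved that the supervaluations covering an $m$-valuation $v:R\to M$ form a complete lattice $\Cov(v)$, and described it by subgroups when $R$ is a field. For any $m$-valuation on any commutative semiring we list the completely join irreducible covers, of which every cover is a supremum. We also decide when $\Cov(v)$ contains every finite lattice.

For a valuation on a commutative ring we prove that $\Cov(v)$ satisfies a nontrivial lattice identity iff the sets of pairwise nondividing elements of equal value have bounded size. We find all valuations on rings for which $\Cov(v)$ is modular, and in these cases we describe every cover by subgroups.
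\end{abstract}

\maketitle

{\small \tableofcontents}

\section*{Introduction}

Tropicalization replaces an element of a valued ring by its value. Supervaluations were introduced by Izhakian, Knebusch and Rowen \cite{IKR1} in order to retain more information, for instance the leading term of a Puiseux series. Let $v:R\to M$ be an \textbf{$m$-valuation}, i.e., a multiplicative map from a semiring to a bipotent semiring with $v(0)=0$, $v(1)=1$ and $v(a+b)\le\max(v(a),v(b))$. It is a \textbf{valuation} if $M$ is cancellative. A \textbf{cover} of $v$ is a multiplicative map $\vrp:R\to U$, preserving $0$ and $1$, into a supertropical semiring with ghost ideal $M=eU$, such that $e\vrp=v$.

By \cite[\S7]{IKR1} the equivalence classes of covers form a complete lattice $\Cov(v)$ under dominance. If $R$ is a field, this lattice is anti-isomorphic to the lattice of subgroups of the unit group $\go_v^*$ with a top element adjoined \cite[Scholium 8.14]{IKR1}. Already for rings no description was obtained there. Later work made the top element explicit for all $m$-valuations \cite{IKR2}. The supervaluations between a given one and its tangible lift were classified in \cite{IKR2}, \cite{IK}, and the relations generated by prescribed identifications were studied in \cite{IK}. Here we treat the whole lattice.

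In \S\ref{sec:1} we introduce \textbf{faces}, which are certain monoids of elements of value $1$, and \textbf{free sets}. For a valuation with support $0$ on a domain, the free sets are just the sets of pairwise nondividing elements of equal nonzero value. In \S\ref{sec:2} we attach an \textbf{elementary cover} to a face, a free set and a character. For every $m$-valuation these are exactly the completely join irreducible elements of $\Cov(v)$, and every cover is a supremum of them (Theorem \ref{thm:elem}). The proof adapts the analysis of subdirectly irreducible commutative semigroups due to Schein \cite{Sch}; cf.\ also \cite{Gr} and the coprincipal congruences of \cite{KM}.

In \S\ref{sec:3} we prove, again for every $m$-valuation, that $\Cov(v)$ contains all finite lattices iff there are arbitrarily large finite free sets (Corollary \ref{cor:univ}). This happens for every valuation on a finitely generated algebra of positive dimension over a field or over $\Z$. Producing partition lattices from antichains is a known device for nilsemigroups, cf.\ \cite{PJ}; the work lies in the converse.

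In \S\ref{sec:4} we show that for a valuation on a ring, $\Cov(v)$ satisfies a nontrivial lattice identity iff the fibers of $v$ have bounded \textbf{width} under divisibility (Theorem \ref{thm:idring}). The main step is an identity valid in the congruence lattice of every act of width at most $w$ over a commutative monoid (Theorem \ref{thm:act}). The closest earlier results we know are those of Kozhukhov and Pryanichnikov, on acts over finite semigroups \cite{KP1} and on sets with one unary operation \cite{KP2}. Theorem \ref{thm:act} also gives the converse of the necessary condition found in \cite{KP2}.

In \S\ref{sec:5} we extend the description by subgroups from fields to \textbf{homogeneous} $m$-valuations, where subgroups get replaced by monotone families of subgroups (Theorem \ref{thm:hom}). For valuations on rings this is as far as such a description can go. Apart from one explicit family of rings $\F_2\times R'$, which we also describe, $\Cov(v)$ is not even modular unless $v$ is homogeneous (Theorem \ref{thm:mod}). A related classification, for congruence lattices of cancellative commutative semigroups, is due to Hamilton \cite{Ha}.

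Two limitations should be noted. Outside the cases of \S\ref{sec:5} we present covers as suprema, not by independent parameters. Also, Theorems \ref{thm:idring} and \ref{thm:mod} concern valuations on rings, and both fail for semirings (Example \ref{ex:fan}).

\section{Faces and free sets}\label{sec:1}

All monoids, rings and semirings are commutative. Throughout, $U$ is a supertropical semiring with $e:=1+1\ne1$. The elements of $M:=eU$ are ghost, and those of $\tT:=U\sm M$ are tangible. Recall that $x+y=y$ if $ex<ey$, and $x+y=ex$ if $ex=ey$. The sets $U_m:=\{x\mid ex=m\}$ are the \textbf{fibers}. The unit fiber $U_e$ is a monoid which acts on every fiber.

We write $\Eq(Y)$ for the lattice of equivalence relations on a set $Y$, $\Delta$ for the diagonal, and $x\,\al\,y$ for $(x,y)\in\al$. An \textbf{MFCE-relation} on $U$ is an equivalence relation which is compatible with multiplication and whose classes lie in fibers. These relations form a complete sublattice $\MFC(U)$ of $\Eq(U)$. We use two facts from \cite{IKR1}.
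\begin{itemize}
\item For $E\in\MFC(U)$ the quotient $U/E$ is a supertropical semiring with ghost ideal $M$ (Theorem 6.6). Thus $\MFC(U/E)$ is the interval above $E$.
\item If $\vrp_v:R\to U(v)$ is the initial cover of $v$, then $E\mapsto\vrp_v/E$ is an anti-isomorphism from $\MFC(U(v))$ to $\Cov(v)$ (Theorem 7.2, Proposition 7.5).
\end{itemize}

A submonoid $G$ of $U_e$ gives the MFCE-relation $E(G)$, which relates $x,y$ iff $gx=hy$ for some $g,h\in G$. A monoid ideal $I$ of $U$ gives the MFCE-relation $\rho(I)$, which identifies each element of $I$ with its ghost and has no other nontrivial classes.

\begin{lem}\label{lem:canc}
If $xz$ and $yz$ are tangible and lie in one fiber, then $ex=ey$. In particular, if $a$ and $sa$ are tangible and lie in one fiber, then $s\in U_e$.
\end{lem}

\begin{proof}
If, say, $ex<ey$, then $yz=(x+y)z=xz+yz=eyz$ is ghost.
\end{proof}

\begin{construction}[cf.\ \cite{IKR2}]
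Given an $m$-valuation $v:R\to M$, put
\[
D:=\{ab\mid a,b\in R,\ \ m\,v(b)=v(ab)\text{ for some } m\in M \text{ with } m<v(a)\}.
\]
This is a proper monoid ideal containing the support $\gq:=v^{-1}(0)$. If $v$ is a valuation, then $D=\gq$. We have $U(v)=(R\sm D)\,\dot\cup\,M$, where $ea=v(a)$ and a product falling into $D$ is replaced by its value. The map $\vrp_v$ is the identity on $R\sm D$ and equals $v$ on $D$.

Indeed, by \cite[Theorem 1.2]{IKR2} this monoid is a supertropical semiring, since $ex<ey$ and $exz=eyz$ force $yz$ to be ghost. Every cover $\psi$ sends $D$ to ghosts, as one sees on multiplying $m+\psi(a)=\psi(a)$ by $\psi(b)$. Hence $\vrp_v$ is initial by \cite[Theorem 5.13]{IKR1}.
\end{construction}

\begin{defn}\label{def:free}$ $
\begin{enumerate}
\item[a)] A \textbf{face} is a submonoid $F$ of $U_e$ with $e\notin F$, such that $s,t\in U_e$ and $st\in F$ imply $s\in F$.
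\item[b)] A nonempty subset $A$ of a fiber is \textbf{$F$-free} if, for all $s\in U$, $f\in F$ and $a,b\in A$,
\begin{equation}\label{eq:free}
sa=fb\quad\Rightarrow\quad a=b\ \text{ and }\ s\in F.
\end{equation}
It is \textbf{free} if it is $F$-free for some face $F$.
\item[c)] The \textbf{width} of $U$ is the supremum of the sizes of the finite sets of pairwise nondividing tangible elements in one fiber.
\end{enumerate}
The faces, the free sets and the width of $v$ are those of $U(v)$.
\end{defn}

If $A$ is $F$-free, then $FA\subset\tT$, since otherwise $ea=fa$ for some $a\in A$, $f\in F$, which would give $e\in F$. The elements of $A$ are pairwise nondividing. Conversely, let $v$ be a valuation with support $0$ on a domain. Then any nonempty set of pairwise nondividing elements of equal nonzero value is free for the face of units of value $1$.

Most results below are proved for arbitrary $U$. They therefore also apply to the lattice of very strong covers of a strong valuation, which is anti-isomorphic to $\MFC(\overline{U(v)})$ by \cite[\S10]{IKR1}.

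\section{Elementary covers}\label{sec:2}

For a prime $p$ let $\mu_{p^\infty}$ be the group of complex roots of unity of $p$-power order. Every submonoid of it is a subgroup.

\begin{construction}\label{con:block}
Let $F$ be a face and $A$ an $F$-free set. Let $\chi:F\to\mu_{p^\infty}$ be a monoid homomorphism such that $fa=ga$, with $f,g\in F$ and $a\in A$, implies $\chi(f)=\chi(g)$. The \textbf{block} of $(F,A,\chi)$ is
\[
B:=\{x\in U\mid fx=ga\text{ for some }a\in A\text{ and }f,g\in F\text{ with }\chi(f)=\chi(g)\}.
\]
Put $(B:x):=\{z\in U\mid zx\in B\}$, and define the MFCE-relation $E_B$ by
\[
x\,E_B\,y\quad\Leftrightarrow\quad ex=ey\ \text{ and }\ (B:x)=(B:y).
\]
\end{construction}

Let $X$ be the set of all $x$ such that $fx=ga$ for some $f,g\in F$, $a\in A$. It consists of tangible elements in the fiber of $A$. Put $\lambda(x):=\chi(g)\chi(f)^{-1}$. This is well defined: if also $f'x=g'a'$, then $f'ga=fg'a'$, whence $a=a'$ and $\chi(f'g)=\chi(fg')$. We have $B=\lambda^{-1}(1)$. The same computation with $zx$ shows, by \eqref{eq:free}, that for $x\in X$ and $z\in U$
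\begin{equation}\label{eq:X}
zx\in X\ \Leftrightarrow\ z\in F,\qquad\text{and then }\ \lambda(zx)=\chi(z)\lambda(x).
\end{equation}
So elements of $X$ with the same value of $\lambda$ are $E_B$-equivalent, and $B$ is an $E_B$-class. It follows that, for $E\in\MFC(U)$,
\begin{equation}\label{eq:sat}
E\subset E_B\quad\Leftrightarrow\quad B\text{ is a union of $E$-classes}.
\end{equation}
Notice also that $x\,E_B\,ex$ whenever $(B:x)=\emptyset$.

\begin{thm}\label{thm:elem}$ $
\begin{enumerate}
\item[a)] The completely meet irreducible elements of $\MFC(U)$ are precisely the relations $E_B$ with $B$ a block.
\item[b)] $E_B=E_{B'}$ iff $B'=(B:z)$ and $B=(B':z')$ for some $z,z'\in U$.
\item[c)] Every $E\in\MFC(U)$ is the intersection of the $E_B$, taken over the blocks $B$ which are unions of $E$-classes.
\end{enumerate}
\end{thm}

\begin{proof}
a): Let $B$ be a block and fix $a\in A$. If $\chi$ is trivial, put $a':=ea$. Otherwise put $a':=g_0a$, where $\chi(g_0)$ has order $p$. Then $(a,a')\notin E_B$. We claim that every $E\supsetneq E_B$ contains $(a,a')$. By \eqref{eq:sat} we have $a\,E\,y$ for some $y\notin B$.

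Suppose $y\in X$. Then $y\,E_B\,ga$ for some $g\in F$ with $\chi(g)\ne1$. Hence $a\,E\,g^ka$ for all $k$, and one of the $g^ka$ is $E_B$-equivalent to $a'$.

Suppose $y\notin X$. It suffices to prove $a\,E\,ea$, since then $ga\,E\,ea$ for all $g\in F$. If $(B:y)=\emptyset$, then $y\,E_B\,ea$ and we are done. Otherwise choose $z$ with $zy\in B$. We have $z\in U_e$ by Lemma \ref{lem:canc}, and $z\notin F$ because $y\notin X$. So $(B:za)=\emptyset$ by \eqref{eq:X}, and $a\,E_B\,zy\,E\,za\,E_B\,ea$.

Conversely, let $E$ be completely meet irreducible, and put $V:=U/E$. There is a pair $(c,c')$ in one fiber of $V$, with $c\ne c'$ and $c$ tangible, which lies in every MFCE-relation $\ne\Delta$ on $V$. We observe the following.
\begin{enumerate}
\item Every tangible $x\in V$ divides $c$, and $c'\in cV$. Indeed, $(c,c')\in\rho(xV)$. For $x=c$ this gives $c'\in cV$ or $c'=ec$.
\item If $ux=x$ with $x$ tangible, then $u=1$. Indeed, $u\in V_e$ by Lemma \ref{lem:canc}, and $u$ fixes $c$ and $c'$ by (1). So $E(\{u^n\mid n\ge0\})$ does not contain $(c,c')$, and hence equals $\Delta$.
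\item If $sc$ is tangible, then $s$ is a unit, by (1) and (2).
\item The group $Q$ of units in $V_e$ embeds in some $\mu_{p^\infty}$. Indeed, if $K$ is a nontrivial subgroup, then $(c,c')\in E(K)$. So $c'=kc$ with $1\ne k\in K$, and $k$ does not depend on $K$ by (2). An abelian group with a least nontrivial subgroup embeds in some $\mu_{p^\infty}$.
\end{enumerate}
Let $F\subset U_e$ be the preimage of $Q$, which is a face, and let $\chi:F\to Q$ be the projection. Let $B\subset U$ be the class $c$, and let $A\subset B$ represent the $E(F)$-classes that meet $B$.

Suppose $sa=fb$ with $a,b\in A$, $f\in F$. Then $\bar sc=\bar fc$ in $V$, so $\bar s=\bar f$ by (2). Hence $s\in F$ and $\chi(s)=\chi(f)$, and so $a=b$. Thus $(F,A,\chi)$ is as in Construction \ref{con:block}. If $fx=ga$ with $f,g\in F$, $a\in A$, then by (2) we have $\bar x=c$ iff $\chi(f)=\chi(g)$. So the block of $(F,A,\chi)$ is $B$. By \eqref{eq:sat}, $E\subset E_B$. The relation induced by $E_B$ on $V$ does not contain $(c,c')$, hence $E=E_B$.

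b): If $B'=(B:z)$, then $(B':x)=(B:zx)$, so $E_B\subset E_{B'}$. This gives one direction. Conversely, let $E_B=E_{B'}$. Then $B$ and $B'$ are tangible points $b,b'$ of $V=U/E_B$. Each is divisible by all tangible elements of $V$, so $b=\bar zb'$ and $b'=\bar z'b$ for some $z,z'$. By (2), $\bar z\bar z'=1$. Hence $B'=(B:z)$ and $B=(B':z')$.

c): Let $x,y$ lie in one fiber with $(x,y)\notin E$. By Zorn's lemma there is a maximal MFCE-relation containing $E$ but not $(x,y)$. It is completely meet irreducible. Now apply a) and \eqref{eq:sat}.
\end{proof}

\begin{schol}
Let $v$ be any $m$-valuation on a semiring. The completely join irreducible elements of $\Cov(v)$ are the \textbf{elementary covers} $\vrp_v/E_B$. Every cover of $v$ is equivalent to a map
\[
a\ \mapsto\ \bigl(v(a),\ ((B_i:\vrp_v(a)))_{i\in I}\bigr)
\]
for some family $(B_i)_{i\in I}$ of blocks, and every family of blocks yields a cover.
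\end{schol}

\begin{examples}$ $
\begin{enumerate}
\item[i)] If $R$ is a field and $v$ a valuation, the only face is $\go_v^*$ and the free sets are points. Blocks are cosets of $\ker\chi$, and $E_B=E(\ker\chi)$.
\item[ii)] Let $v$ be the $\ell$-adic valuation on $\Z$. A face is generated by $-1$ and a set $P$ of primes $\ne\ell$. A nonempty set of nonzero integers of equal value is free for this face iff their prime-to-$P$ parts are pairwise nondividing. The character $\chi$ is arbitrary.
\end{enumerate}
\end{examples}

\begin{remark}
It was doubted in \cite[\S8]{IKR1} that the orbital relations $E(G)$, $G\subset\tT$, always form a sublattice. They do not. Take the $7$-adic valuation on $\Z$, and let $G$ and $H$ be the monoids generated by $2,3$ and by $10,15$. Then $E(G)\cap E(H)$ relates $2$ and $3$. But its class of $1$ is $\{1\}$, as no other power of $2/3$ is an integer. So it is not orbital.
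\end{remark}

\section{Partition lattices in $\Cov(v)$}\label{sec:3}

An \textbf{act} over a monoid $N$ is a set $X$ on which $N$ acts. Its congruences, i.e., its $N$-invariant equivalence relations, form a sublattice $\Con(X)$ of $\Eq(X)$. We will use two standard lattice homomorphisms.
\begin{itemize}
\item \emph{Restriction.} Let $C$ be a class of $\tau\in\Con(X)$, and put $N_C:=\{s\in N\mid sC\subset C\}$. Restriction maps $[\Delta,\tau]$ to the congruence lattice of the $N_C$-act $C$. Notice that $s\in N_C$ as soon as $sC$ meets $C$.
\item \emph{Localization.} For a submonoid $F$ of $N$ let $F^{-1}X$ be the $F^{-1}N$-act of fractions $x/f$. A congruence $\al$ is sent to the congruence which relates $x/f$ and $y/g$ iff $hgx\,\al\,hfy$ for some $h\in F$.
\end{itemize}
If an abelian group $G$ acts on $X$, each $\al\in\Con(X)$ induces an equivalence relation $\bar\al$ on the set of orbits. The map $\al\mapsto\bar\al$ preserves joins.

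\begin{lem}\label{lem:G}
Let an abelian group $G$ act on $X$.
\begin{enumerate}
\item[a)] If $\al\le\beta$ in $\Con(X)$ and $\bar\al=\bar\beta$, then the interval $[\al,\beta]$ is modular.
\item[b)] If $\Eq(\kappa+2)$ embeds in $\Con(X)$ for a cardinal $\kappa\ge1$, there are at least $\kappa$ orbits.
\end{enumerate}
\end{lem}

\begin{proof}
a): Passing to $X/\al$, we may assume that the classes of $\beta$ lie in orbits. For $\gamma,\delta\le\beta$, the relation $x\,\gamma\,gx\,\delta\,hgx$ implies $x\,\delta\,hx\,\gamma\,hgx$. So these congruences permute, and a lattice of permuting equivalence relations is modular.

b): Let $\pi\in\Eq(\kappa+2)$ have at least four classes. Merging four of them gives $\pi^+$ with $[\pi,\pi^+]\cong\Eq(4)$, which is not modular. So $\bar\pi\ne\overline{\pi^+}$ by a). As $\pi^+$ is a join of relations obtained from $\pi$ by merging two classes, one such relation $\pi'$ has $\overline{\pi'}\neq\bar\pi$.

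Start from $\Delta$ and repeat this step, taking unions at limit stages. We can make $\kappa-1$ steps if $\kappa$ is finite, and $\kappa$ steps if it is infinite. Each step strictly enlarges an equivalence relation on the set of orbits, which gives the claim.
\end{proof}

\begin{thm}\label{thm:part}
Let $\kappa\ge1$ be a cardinal.
\begin{enumerate}
\item[a)] If $U$ has a free set of cardinality $\kappa$, then $\Eq(\kappa+1)$ embeds in $\MFC(U)$.
\item[b)] If $\Eq(2\kappa+4)$ embeds in $\MFC(U)$, then $U$ has a free set of cardinality $\kappa$.
\end{enumerate}
\end{thm}

\begin{proof}
a): Let $A\subset U_m$ be $F$-free. In $V:=U/E(F)$ the elements of $A$ stay distinct and tangible, and $sa=b$ with $a,b\in A$ implies $s=1$. Since $F$ is a face, the only unit in $V_e$ is $1$. Hence the monoid ideal $I:=\{za\mid a\in A,\ z\in V\text{ a nonunit}\}$ contains no element $ua$ with $u$ a unit and $a\in A$.

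Consider $W:=A\cup\{m\}$ in $V/\rho(I)$. Every nonunit of $V$ maps $W$ to one point, and every unit maps it injectively. By Lemma \ref{lem:canc}, different units map $W$ into different fibers. Therefore $\theta\mapsto\Delta\cup\bigcup_u u\theta$, with $u$ running through the units, embeds $\Eq(W)$ in $\MFC(V/\rho(I))$.

b): Regard $\Eq(Y)$, $|Y|=2\kappa+4$, as a sublattice of $\MFC(U)$ with least element $o$. Let $1,2,3,4$ be four points of $Y$, and let $\al_{ij}$ be the atom which relates $i$ and $j$. Choose a fiber $U_m$ on which $\al_{12}\ne o$. Put $N:=U_e$ and $X:=U_m/o$, and pick $a\ne b$ in $X$ with $a\,\al_{12}\,b$.

Let $F$ be maximal among the submonoids of $N$ with $fa\ne fb$ for all $f\in F$. It is a face. In $X':=F^{-1}X$ we still have $a\ne b$. By maximality, if $s\in N\sm F$ and $f\in F$, then some power of $s/f$ takes the same value on $a$ and $b$. So the units of $F^{-1}N$ are the $s/f$ with $s\in F$. From now on we work with the images of our relations in $\Con(X')$.

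Say that a congruence \emph{moves} a point if the class of this point is not a singleton. Since $\al_{12}\le\al_{13}\vee\al_{23}$, one of $\al_{13},\al_{23}$ moves $a$. Likewise one of $\al_{14},\al_{24}$ moves $b$. Split $Y$ into sets $Y_1\ni1$ and $Y_2\ni2$ of cardinality $\kappa+2$, such that the relation $\tau$ with these two classes lies above both chosen atoms. Then $\tau$ moves $a$ and $b$. Moreover $(a,b)\notin\tau$, because $\tau\wedge\al_{12}=o$.

Suppose that $sa\,\tau\,a$ and $tb\,\tau\,b$ for nonunits $s,t$ of $F^{-1}N$. Passing to powers, we may assume $sa=sb$ and $ta=tb$. Then
\[
a\ \tau\ sa=sb\ \tau\ stb=sta\ \tau\ ta=tb\ \tau\ b,
\]
a contradiction. So the $\tau$-class $C$ of one of $a,b$ is mapped into itself only by units. These units form a group $G$.

We have $\tau=\tau_1\vee\tau_2$, where $Y_i$ is the only nontrivial class of $\tau_i$. As $|C|>1$, some $\tau_i$ is nontrivial on $C$. The lattice $[o,\tau_i]\cong\Eq(Y_i)$ is simple by a theorem of Ore \cite{Ore}. Hence it embeds in the congruence lattice of the $G$-set $C$. By Lemma \ref{lem:G}.b there are $\kappa$ points $a_j/f_j$ of $C$ in different $G$-orbits, with $a_j\in U_m$.

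We claim that the $a_j$ are distinct and form an $F$-free set. Let $sa_j=fa_l$ with $f\in F$. If $s\in N$, then $sf_j/ff_l$ sends $a_j/f_j$ to $a_l/f_l$. So it lies in $G$, which gives $j=l$ and $s\in F$. Taking $s=e$ shows that all elements $fa_l$ are tangible. Thus any $s\in U$ with $sa_j=fa_l$ lies in $N$ by Lemma \ref{lem:canc}, and the claim follows.
\end{proof}

Every finite lattice embeds in some finite $\Eq(n)$ \cite{PT}. For infinite $\kappa$, every lattice of cardinality at most $\kappa$ embeds in $\Eq(\kappa)$ \cite{Wh}. We obtain the following.

\begin{cor}\label{cor:univ}
Let $v$ be any $m$-valuation on a semiring.
\begin{enumerate}
\item[a)] Every finite lattice embeds in $\Cov(v)$ iff $v$ has free sets of every finite size.
\item[b)] For infinite $\kappa$, the dual of $\Eq(\kappa)$ embeds in $\Cov(v)$ iff $v$ has a free set of cardinality $\kappa$. In this case every lattice of cardinality at most $\kappa$ embeds in $\Cov(v)$. \qed
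\end{enumerate}
\end{cor}

On a ring, addition supplies free sets. Recall that here $v(a+b)=v(a)$ whenever $v(b)<v(a)$.

\begin{prop}\label{prop:three}
Let $v$ be a valuation with support $\gq$ on a ring $R$. Assume that $\gp_1,\gp_2,\gp_3$ are pairwise incomparable prime ideals, none contained in $\gq$, all containing one prime ideal $\gp$. Then $v$ has free sets of every finite size.
\end{prop}

\begin{proof}
By prime avoidance choose $c_i\notin\gp_i\cup\gq$ lying in the other two $\gp_j$. We may assume $v(c_1)\ge v(c_2)\ge v(c_3)$. If $v(c_1)=v(c_2)$, take $(x,y):=(c_2,c_1)$. Otherwise take $(x,y):=(c_1+c_2,\,c_1+c_3)$. In both cases $v(x)=v(y)\ne0$, and $x\in\gp'\sm\gp''$, $y\in\gp''\sm\gp'$ for two of the given primes.

Let $F$ be the face of all $f\notin\gp'\cup\gp''$ with $v(f)=1$. Suppose $sx^ky^{n-k}=fx^ly^{n-l}$ with $f\in F$. We may cancel $x$ and $y$ modulo $\gp$. If $k>l$, we get $fy^{k-l}\in\gp'$, which is false. Similarly $k<l$ is impossible. So $k=l$, $s\equiv f\bmod\gp$ and $v(s)=1$, whence $s\in F$. Thus the $n+1$ elements $x^ky^{n-k}$ form a free set.
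\end{proof}

\begin{cor}
Let $v$ be a valuation on a ring $R$. Every finite lattice embeds in $\Cov(v)$ if $R/\gq$ has three maximal ideals, or if $R$ is a finitely generated algebra of positive dimension over a field or over $\Z$.
\end{cor}

\begin{proof}
In the first case take $\gp=\gq$. In the second, a nonmaximal prime $\gp$ lies in infinitely many maximal ideals, and at most one of these is contained in $\gq$.
\end{proof}

\section{Lattice identities}\label{sec:4}

A lattice identity is \textbf{nontrivial} if it fails in some lattice. Say that a lattice has property $(P_w)$ if, for every chain $c_0\le\dots\le c_w$ in it, one of the intervals $[c_{i-1},c_i]$ is modular. By Lemma \ref{lem:G}.a, $\Con(X)$ has $(P_w)$ if $X$ is a set with at most $w$ orbits under an abelian group.

\begin{lem}\label{lem:Pw}
There are lattice terms $p,q$ such that $p\le q$ holds in all lattices with $(P_w)$, but fails in $\Eq(3w+1)$.
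\end{lem}

\begin{proof}
Property $(P_w)$ passes to sublattices, homomorphic images and ultraproducts. By J\'onsson's lemma \cite{Jo} it therefore holds for every subdirectly irreducible member of the variety generated by the lattices with $(P_w)$. The lattice $\Eq(\{0,\dots,3w\})$ is simple. It lacks $(P_w)$: if $c_i$ is the least relation having the class $\{0,\dots,3i\}$, then $[c_{i-1},c_i]\cong\Eq(4)$. So it is not in that variety.
\end{proof}

For points of an $N$-act write $x\preceq y$ if $y\in Nx$. The \textbf{width} of the act is the supremum of the sizes of its finite antichains for $\preceq$. By commutativity, if $sx=x$ and $x\preceq y$, then $sy=y$.

\begin{thm}\label{thm:act}
For every $w\ge1$ there is a nontrivial lattice identity which holds in $\Con(X)$ for all acts $X$ of width at most $w$ over commutative monoids.
\end{thm}

\begin{proof}
Put $n:=2w^2(w+2)$ and $I:=\{\pm1,\dots,\pm n\}$. For $i\in I$ let $p_i,q_i$ be copies of the terms in Lemma \ref{lem:Pw}, with disjoint sets of variables for different $i$. Let $\sigma:=\bigvee_iq_i$, and let $\tau_i$ be the join of $\sigma$ and the variables of the $i$-th copy. The identity is
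\begin{equation}\label{eq:id}
\bigwedge_{k=1}^n(p_k\vee p_{-k})\ \le\ \omega:=\bigvee_{i\ne j}(\tau_i\wedge\tau_j).
\end{equation}

\emph{Step 1: \eqref{eq:id} is nontrivial.} Choose equivalence relations on a set $Y$, and a pair $(c,d)$ which lies in the resulting value of $p$ but not in that of $q$. Take copies $Y_i$ $(i\in I)$ of this configuration. For $k=1,\dots,n$, glue all $c_k$ to one point $a$, glue all $c_{-k}$ to one point $b$, and glue $d_k$ to $d_{-k}$. Extend the relations on each copy by the diagonal.

Two copies share at most one point. As $(c,d)\notin q$, the relation $\sigma$ keeps the glued points apart, and modulo $\sigma$ two copies still share at most one point. Modulo $\sigma$, the relation $\tau_i$ is trivial outside $Y_i$. Hence $\omega=\sigma$. So $(a,b)$ lies in the left side of \eqref{eq:id} but not in $\omega$.

\smallskip
Now evaluate the terms in $\Con(X)$, and suppose that $(a,b)$ lies in the left side but not in $\omega$. We will use Dilworth's theorem in this form: among $kw$ indexed points of $X$, some $k$ form a chain.

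\emph{Step 2: there are a point $x$ and $w(w+2)$ indices $i$ admitting pairs $(x,y_i)\in p_i\sm\omega$.} Write $\bar y$ for the image of $y$ in $X/\omega$, and put $C:=\bar a$. For each $k$ a path from $a$ to $b$ with steps in $p_k\cup p_{-k}$ must leave $C$. So for $n$ indices $i$ there is a pair $(x_i,y_i)\in p_i$ with $\bar x_i=C\ne\bar y_i$. Call $i$ \emph{low} if $\bar y_i\preceq C$ and $C\not\preceq\bar y_i$.

Assume that at least half of these indices are low. Choose $w(w+2)$ low ones whose $y_i$ form a chain, with top $y=s_iy_i$. Then $(y,s_ix_i)\in p_i$. This pair is not in $\omega$, since $C\preceq\overline{s_ix_i}$ while $C\not\preceq\bar y$.

Otherwise choose $w(w+2)$ indices, not low, whose $x_i$ form a chain, with top $x=s_ix_i$. Then $(x,s_iy_i)\in p_i$ and $s_iC=C$. If $s_i\bar y_i=C$, then $\bar y_i\preceq C$, and hence $C\preceq\bar y_i$. But then $s_i$ fixes $\bar y_i$, giving $\bar y_i=C$, which is false. So $(x,s_iy_i)\notin\omega$. In either case the claim follows after renaming.

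\emph{Step 3: for each of these $i$ there is $t_i\in N$ with $t_ix\,\tau_i\,x$ and $t_ix\,\sigma\,t_iy_i$.} Let $C_i$ be the $\tau_i$-class of $x$. Restrict to $C_i$ and localize at $N_{C_i}$. We get a set acted on by an abelian group. It has at most $w$ orbits, since comparable points of $C_i$ land in one orbit. So $p_i\le q_i$ holds there. This gives $t_i\in N_{C_i}$ with $t_ix\,q_i\,t_iy_i$.

\emph{Step 4.} Choose $w+2$ indices for which the $t_ix$ form a chain, and let $m$ be the index of its top. Among the other $w+1$ there are $k\ne l$ with $y_l=sy_k$ for some $s\in N$. Modulo $\sigma$ we have
\[
st_kt_lx\equiv st_kt_ly_k=t_kt_ly_l\equiv t_kt_lx.
\]
Let $j$ be one of the chosen indices with $t_kx\preceq t_jx$ and $t_lx\preceq t_jx$, say $t_jx=rt_kx=r't_lx$. Modulo $\tau_j$ both $rt_k$ and $r't_l$ fix $x$, so $x\equiv rr't_kt_lx$. Since $\sigma\le\tau_j$, it follows that $sx\,\tau_j\,x$.

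This applies to $j=m$ and to one $j\in\{k,l\}$. Hence $sx\,\omega\,x$. Furthermore $y_l\,\tau_k\,sx$ and $y_l\,\tau_l\,x$. So $\tau_k\wedge\tau_l$ contains $(y_l,x)$ if $j=k$, and $(y_l,sx)$ if $j=l$. Either way $(x,y_l)\in\omega$, contrary to Step 2.
\end{proof}

\begin{cor}\label{cor:id}
If an $m$-valuation $v$ on a semiring has finite width $w$, then $\Cov(v)$ satisfies a nontrivial lattice identity depending only on $w$.
\end{cor}

\begin{proof}
Let $U=U(v)$. Restriction to the fibers embeds $\MFC(U)$ in the product of the congruence lattices of the $U_e$-acts $U_m$. By Lemma \ref{lem:canc} these acts have width at most $w$. So $\Cov(v)$ satisfies the dual of \eqref{eq:id}.
\end{proof}

\begin{lem}\label{lem:cube}
Let $v$ be a valuation on a ring $R$, and let $\mm_1,\dots,\mm_n$ be distinct maximal ideals not containing $\gq$. Then $v$ has width at least $n$, and the congruence lattice of the multiplicative monoid $\{0,1\}^n$ embeds in $\MFC(U(v))$.
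\end{lem}

\begin{proof}
Define the homomorphism $\varepsilon:R\sm\gq\to\{0,1\}^n$ by $\varepsilon_i(a)=0$ iff $a\in\mm_i$. By the Chinese remainder theorem it maps each coset $a+\gq$, $a\notin\gq$, onto $\{0,1\}^n$. The value is constant on such a coset. Preimages in $1+\gq$ of the $n$ unit vectors are pairwise nondividing. For the embedding, pull congruences back along $\varepsilon$ to the tangible part of each fiber, and leave the ghosts as singletons.
\end{proof}

\begin{thm}\label{thm:idring}
Let $v$ be a valuation on a ring $R$.
\begin{enumerate}
\item[a)] $\Cov(v)$ satisfies a nontrivial lattice identity iff $v$ has finite width.
\item[b)] Assume that all but finitely many maximal ideals contain $\gq$, e.g., that $\gq=0$. If $v$ has infinite width, then every finite lattice embeds in $\Cov(v)$.
\end{enumerate}
\end{thm}

\begin{proof}
b): By Proposition \ref{prop:three} and Corollary \ref{cor:univ} we may assume that $R$ has only finitely many maximal ideals. Take many pairwise nondividing elements $a_i$ of equal nonzero value. For $i<j$ choose maximal ideals $\mm\supset(a_iR:a_j)$ and $\mm'\supset(a_jR:a_i)$. By Ramsey's theorem, for any $n$ we find $a_0,\dots,a_{n+1}$ for which one pair $(\mm,\mm')$ serves all $i<j$.

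Let $F$ be the face of all $f\notin\mm\cup\mm'$ with $v(f)=1$. Suppose $sa_i=fa_j$ with $f\in F$ and $1\le i,j\le n$. Then $f\in(a_iR:a_j)$, which forces $i=j$. So $(s-f)a_i=0$, and
\[
s-f\in(a_0R:a_i)\cap(a_{n+1}R:a_i)\subset\mm\cap\mm'.
\]
As $v(s)=1$, we get $s\in F$. Thus $\{a_1,\dots,a_n\}$ is free, and Corollary \ref{cor:univ} applies.

a): Finite width suffices by Corollary \ref{cor:id}. Let the width be infinite. In the situation of b) no nontrivial identity holds, since each of them fails in a finite lattice.

Otherwise Lemma \ref{lem:cube} applies for every $n$. By Freese and Nation \cite{FN}, each nontrivial identity fails in the congruence lattice of some semilattice. It then fails for a finite subsemilattice, because membership of a pair in the value of a lattice term is witnessed by finitely many elements. After adjoining a unit element, a finite semilattice becomes a quotient of some $\{0,1\}^n$. So the identity fails in $\MFC(U(v))$.
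\end{proof}

We record an observation for use here and in \S\ref{sec:5}. Suppose that a valuation $v$ takes only the values $0$ and $1$, and that the monoid $S=R\sm\gq$ has an absorbing element $c$. Then
\begin{equation}\label{eq:times2}
\MFC(U(v))\cong\Con(S)\times\{0,1\}.
\end{equation}
Indeed, $x\,E\,e$ with $x\in S$ implies $c\,E\,e$. So $E$ is given by its restriction to $S$, together with a free choice of whether $c\,E\,e$.

\begin{example}\label{ex:fan}
Let $R=\{0,c,1,a_1,a_2,\dots\}$ be the supertropical semiring with ghost ideal $\{0,c\}$, in which $a_i^2=a_i$ and $a_ia_j=c$ for $i\ne j$. Its ghost map $v$ is a valuation of infinite width.

A congruence on $S=R\sm\{0\}$ with $\{1\}$ as a class just merges some of the $a_i$ with $c$. Any other proper congruence merges $1$ with one $a_i$, and all other $a_j$ with $c$. So every proper principal ideal of $\Con(S)$ is distributive, and $\Con(S)$ has $(P_2)$. By \eqref{eq:times2} and Lemma \ref{lem:Pw}, $\Cov(v)$ satisfies a nontrivial identity. Thus Theorem \ref{thm:idring}.a fails for semirings.

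The subsemiring $\{0,c,1,a_1\}$ shows the same for Theorem \ref{thm:mod} below. There $S$ is a chain of three idempotents, so $\Cov(v)$ is Boolean, although neither condition of that theorem holds.
\end{example}

\section{Homogeneous valuations; the modular case}\label{sec:5}

\begin{defn}
We call $U$ \textbf{homogeneous} if any two tangible elements in one fiber divide each other. We call $v$ homogeneous if $U(v)$ is.
\end{defn}

In this case $G:=\tT\cap U_e$ is a group. By Lemma \ref{lem:canc} it acts transitively on the tangible part of each fiber. Let $\Lambda(G)$ be the lattice of subgroups of $G$ with a new top element $\infty$ adjoined. It is modular.

\begin{thm}\label{thm:hom}
Let $U$ be homogeneous. Then $\MFC(U)$ is isomorphic to the lattice of all maps $h:\tT\to\Lambda(G)$, ordered pointwise, such that
\begin{enumerate}
\item[i)] $h(x)\ge\{g\in G\mid gx=x\}$;
\item[ii)] $h(x)\le h(y)$ whenever $x$ divides $y$.
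\end{enumerate}
In particular $\MFC(U)$ is modular.
\end{thm}

\begin{proof}
Given $E$, put $h(x):=\infty$ if $x\,E\,ex$, and $h(x):=\{g\mid gx\,E\,x\}$ otherwise. Clearly i) and ii) hold.

Given $h$, note that it is constant on the tangible part of each fiber, by ii). Let the class of $x\in\tT$ be its whole fiber if $h(x)=\infty$, and the orbit $h(x)x$ otherwise. The remaining ghosts are singletons. This relation is multiplicative. Indeed, if $h(x)=\infty$, then by ii) every multiple of an element in the fiber of $x$ is related to its ghost. If $g\in h(x)\ne\infty$, then $gzx$ is related to $zx$, by ii) if $zx$ is tangible, and because $gzx=zx$ otherwise.

The two assignments preserve order, and they are mutually inverse by i) and transitivity. Finally, i) and ii) are preserved by pointwise meets and joins.
\end{proof}

\begin{example}
A valuation $v$ on a ring is homogeneous iff $v(b)\le v(a)\ne0$ implies $b\in aR$. \{If $v(b)<v(a)$, consider $a$ and $a+b$.\} So if $R$ is a domain and $\gq=0$, then $v$ is homogeneous iff $R$ contains the valuation ring $\go_v$ of its quotient field. In this case the covers of $v$ correspond to the maps from the chain of nonzero principal ideals of $R$ to $\Lambda(\go_v^*)$ which increase as the ideal shrinks. For a field the chain is a point, and we recover \cite[Scholium 8.14]{IKR1}.
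\end{example}

\begin{lem}\label{lem:pent}
Let $v$ be a valuation on a ring $R$, and let $\psi$ be a homomorphism from the monoid $R\sm\gq$ to an abelian group. Assume that $a,b\notin\gq$ satisfy $v(a)=v(b)$, $\psi(a)=\psi(b)$ and $b\nmid a$. Assume further that $g$ is a unit with $v(g)=1$ and $\psi(g)\ne1$. Then $\Cov(v)$ is not modular.
\end{lem}

\begin{proof}
In $U=U(v)$ let $\al$ relate the tangible elements on which both $v$ and $\psi$ agree, and leave the ghosts as singletons. Put $\beta:=\rho(bU)$ and $\gamma:=\beta\vee E(\langle g\rangle)$. We have $a\,\al\,b\,\beta\,gb\,\al\,ga$, so $(a,ga)\in\gamma\wedge(\al\vee\beta)$.

The $\gamma$-class of $a$ is $\langle g\rangle a$, and $\beta$ is trivial on it. So the class of $a$ under $\beta\vee(\al\wedge\gamma)$ lies in its $\al$-class, which does not contain $ga$.
\end{proof}

\begin{thm}\label{thm:mod}
Let $v$ be a valuation with support $\gq$ on a ring $R$. Then $\Cov(v)$ is modular iff one of the following holds.
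\begin{enumerate}
\item[a)] $v$ is homogeneous.
\item[b)] $R=\F_2\times R'$ and $\gq=0\times R'$, where $R'\ne0$ is a ring whose ideals form a chain and whose nonunits are nilpotent.
\end{enumerate}
In case b), $\Cov(v)$ is anti-isomorphic to $\{0,1\}\times L$, where $L$ is the lattice of all maps $h:R'\sm\{0\}\to\Lambda(R'^*)$ obeying i) and ii) of Theorem \ref{thm:hom}.
\end{thm}

\begin{proof}
Case a) is modular by Theorem \ref{thm:hom}. In case b) the monoid $R\sm\gq$ is $(R',\cdot)$, so \eqref{eq:times2} applies. If a congruence on $(R',\cdot)$ relates $x$ to $cx$ with $c$ a nonunit, then it relates $x$ to $c^nx=0$. Since divisibility is total, every class other than that of $0$ lies in an orbit of $R'^*$. The proof of Theorem \ref{thm:hom}, with $0$ in place of the ghosts, now gives $\Con(R',\cdot)\cong L$, and $L$ is modular.

Conversely, let $\Cov(v)$ be modular. By Theorem \ref{thm:part}.a no free set has three elements. For any ideal $J\subset\gq$, the valuation induced on $R/J$ again has a modular lattice of covers, this being an interval in $\Cov(v)$. Let $K$ be the quotient field of $\bar R:=R/\gq$, and put $O:=\{x\in K\mid v(x)=1\}$.

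\emph{Step 1: the induced valuation on $\bar R$ is homogeneous, i.e., $O\subset\bar R$.} We may assume $\gq=0$. Suppose that $u=a/b\in O\sm R$. Lemma \ref{lem:pent}, applied to the map $R\sm\{0\}\to K^*/\langle u\rangle$, shows that all units of $R$ of value $1$ lie in $\langle u\rangle$.

As $R$ is not a field, it contains a subring $R_0$ isomorphic to $\Z$ or $\F_p[t]$. The value group of $v$ on the quotient field of $R_0$ is cyclic. So the primes of $R_0$ which are units in $R$ generate a group of rank at most $2$, and almost all primes of $R_0$ are nonunits in $R$. They are pairwise comaximal, so $R$ has infinitely many maximal ideals. This contradicts Proposition \ref{prop:three}.

\emph{Step 2: if $\bar R\ne\F_2$, then $v$ is homogeneous.} There is $\bar g\ne1$ in $O$. \{If $v$ is nontrivial, take $1+x$ with $0<v(x)<1$.\} Suppose that a maximal ideal $\mm$ does not contain $\gq$. Then Lemma \ref{lem:pent} applies to $R/(\gq\cap\mm)=\bar R\times R/\mm$, with $\psi$ the projection to $K^*$, $a=1$, $b=(1,0)$ and $g=(\bar g,1)$. This is a contradiction.

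So $\gq$ lies in all maximal ideals, and by Step 1 the elements of $O$ lift to units of $R$. Given $v(a)=v(b)\ne0$, choose a unit $u$ of value $1$ with $a\equiv ub\bmod\gq$. Lemma \ref{lem:pent}, applied to the map $R\sm\gq\to K^*$ and a lift of $\bar g$, shows that $ub$ divides $a$.

\emph{Step 3: if $\bar R=\F_2$ and $v$ is not homogeneous, then b) holds.} Here $R\sm\gq=1+\gq$, so $R$ is not local. The congruence lattice of $\{0,1\}^2$ is not modular: the kernels of the two projections, and the congruence merging only $(0,1)$ with $(0,0)$, generate a pentagon. By Lemma \ref{lem:cube}, $R$ thus has exactly one maximal ideal $\mm\ne\gq$.

Pick $z\in\gq$ with $1-z\in\mm$. The ring $R/z^2R$ is local, and we have a projection $\psi:1+\gq\to(R/z^2R)^*$. Apply Lemma \ref{lem:pent} to $a=1$, the nonunit $b=1-z^2$ and the unit $g=1+z(1-z)$. We get $\psi(g)=1$, so $z=rz^2$ for some $r$. Thus $rz$ is an idempotent in $\gq\sm\mm$. Hence $R=R_1\times R'$ with both factors local, and $\gq\supset0\times R'$.

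If $R_1\ne\F_2$, it has a unit $g_1\ne1$. Then Lemma \ref{lem:pent} applies to the projection to $R_1^*$, with $a=1$, $b=(1,0)$ and $g=(g_1,1)$. So $R_1=\F_2$ and $\gq=0\times R'$. By \eqref{eq:times2}, $\Con(R',\cdot)$ is modular.

Let $\gp$ be a prime ideal of $R'$, and let $v_0$ be the trivial valuation with support $0$ on $R'/\gp$. The unit fiber of $U(v_0)$ is the monoid $(R'/\gp,\cdot)$, with $e$ in the role of $0$. So $\MFC(U(v_0))$ is an interval in $\Con(R',\cdot)$. By Step 1, $R'/\gp$ is a field. Thus the nonunits of $R'$ are nilpotent.

Finally, suppose that neither of $a,b\in R'$ divides the other. Then $a,b,a+b$ are pairwise nondividing. Indeed, $a=c(a+b)$ would give $(1-c)a=cb$, where $c$ or $1-c$ is a unit, and the other cases are symmetric or obvious. These three elements form an $R'^*$-free set, since a nonzero element is not killed by a unit minus a nonunit. This is a contradiction, so the ideals of $R'$ form a chain.
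\end{proof}

The classes of valuations met in \S\S\ref{sec:3}--\ref{sec:5} are all different, as we now show.

\begin{examples}
Let $p\ne\ell$ be primes.
\begin{enumerate}
\item[i)] The $p$-adic valuation on $\Z_{(p)}$ is homogeneous. Its covers correspond to the increasing sequences in $\Lambda(\Z_{(p)}^*)$.
\item[ii)] The $p$-adic valuation on $\Z_{(p)}\cap\Z_{(\ell)}$ has width $1$. So $\Cov(v)$ satisfies a nontrivial identity, but it is not modular. In particular two primes do not suffice in Proposition \ref{prop:three}.
\item[iii)] A valuation on an infinite Boolean ring has infinite width by Lemma \ref{lem:cube}, so $\Cov(v)$ satisfies no nontrivial identity. But free sets are points: for $a,b\in A$, the equation $aa=a$ gives $a\in F$, and then $ba=ab$ gives $a=b$. Hence the dual of $\Eq(8)$ does not embed in $\Cov(v)$.
\item[iv)] For the degree valuation on $\F_p[t]$, every finite lattice embeds in $\Cov(v)$. The dual of $\Eq(\aleph_0)$ does not, since all fibers are finite.
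\item[v)] For the $p$-adic valuation on $\Z$, the primes other than $p$ form a free set. So every countable lattice embeds in $\Cov(v)$.
\end{enumerate}
\end{examples}

\begin{thebibliography}{IKR2}

\bibitem[FN]{FN} R. Freese and J. B. Nation, \emph{Congruence lattices of semilattices}, Pacific J. Math. 49 (1973), 51--58.

\bibitem[Gr]{Gr} P. A. Grillet, \emph{On subdirectly irreducible commutative semigroups}, Pacific J. Math. 69 (1977), 55--71.

\bibitem[Ha]{Ha} H. Hamilton, \emph{Modularity of the congruence lattice of a commutative cancellative semigroup}, Pacific J. Math. 79 (1978), 469--485.

\bibitem[IK]{IK} Z. Izhakian and M. Knebusch, \emph{Supertropical monoids II: lifts, transmissions, and equalizers}, arXiv:1905.02091.

\bibitem[IKR1]{IKR1} Z. Izhakian, M. Knebusch and L. Rowen, \emph{Supertropical semirings and supervaluations}, arXiv:1003.1101.

\bibitem[IKR2]{IKR2} Z. Izhakian, M. Knebusch and L. Rowen, \emph{Supertropical monoids: basics, canonical factorization, and lifting ghosts to tangibles}, arXiv:1108.1880.

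\bibitem[Jo]{Jo} B. J\'onsson, \emph{Algebras whose congruence lattices are distributive}, Math. Scand. 21 (1967), 110--121.

\bibitem[KM]{KM} T. Kahle and E. Miller, \emph{Decompositions of commutative monoid congruences and binomial ideals}, Algebra Number Theory 8 (2014), 1297--1364.

\bibitem[KP1]{KP1} I. B. Kozhukhov and A. M. Pryanichnikov, \emph{Acts with identities in the congruence lattice}, Algebra Universalis 83 (2022).

\bibitem[KP2]{KP2} I. B. Kozhukhov and A. M. Pryanichnikov, \emph{On unars with identities in congruence lattice, II}, Chebyshevskii Sb. 26:3 (2025), 125--135.

\bibitem[Ore]{Ore} O. Ore, \emph{Theory of equivalence relations}, Duke Math. J. 9 (1942), 573--627.

\bibitem[PJ]{PJ} A. L. Popovich and P. R. Jones, \emph{On congruence lattices of nilsemigroups}, Semigroup Forum 95 (2017).

\bibitem[PT]{PT} P. Pudl\'ak and J. T\r{u}ma, \emph{Every finite lattice can be embedded in a finite partition lattice}, Algebra Universalis 10 (1980), 74--95.

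\bibitem[Sch]{Sch} B. M. Schein, \emph{Homomorphisms and subdirect decompositions of semigroups}, Pacific J. Math. 17 (1966), 529--547.

\bibitem[Wh]{Wh} P. M. Whitman, \emph{Lattices, equivalence relations, and subgroups}, Bull. Amer. Math. Soc. 52 (1946), 507--522.

\end{thebibliography}

\end{document}
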